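# Semiproper nonreasonable forcing and the hierarchy of Strong Chang's Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox proved that a semiproper forcing which destroys the stationarity of $([\omega_2]^\omega)^V$ yields Strong Chang's Conjecture, SCC. Cox and Sakai showed that such a forcing exists exactly when $\mathrm{SCC}^{\rm split}$ holds. We improve the conclusion to $\mathrm{SCC}^{\rm cof}$ when CH fails, and show that this improvement is not provable under CH. Relative to a measurable cardinal, neither implication in $\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}\Rightarrow\mathrm{SCC}$ reverses. This answers a question of Usuba and proves a conjecture of Cox and Sakai. We also prove that $\mathrm{WRP}(\omega_2)+\neg\mathrm{CH}$ implies the tree property at $\omega_2$, answering a question of Torres-Pérez and Wu.

## 1. Known results and new results

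Write $M\sqsubseteq N$ if $M\subseteq N$ and $M\cap\omega_1=N\cap\omega_1$. Each principle below is asserted for all large regular $\theta$, all wellorders $\Delta$ of $H_\theta$, and all countable $M\prec(H_\theta,\in,\Delta)$. The extensions are countable elementary submodels of the same structure.

* $\mathrm{SCC}$: there is $N\sqsupseteq M$ with $N\cap\omega_2\ne M\cap\omega_2$.
* $\mathrm{SCC}^{\rm split}$: there are $N_0,N_1\sqsupseteq M$ such that $N_0\cap\omega_2$ and $N_1\cap\omega_2$ are $\subseteq$-incomparable.
* $\mathrm{SCC}^{\rm cof}$: there are $N\sqsupseteq M$ with $\sup(N\cap\omega_2)$ arbitrarily large below $\omega_2$.

A poset is *nonreasonable at $[\omega_2]^\omega$* if it destroys the stationarity of $([\omega_2]^\omega)^V$. Examples are Namba forcing and the Friedman–Krueger poset $\mathbb Q_{\rm FK}$ [FK], which adds a Cohen real and then shoots a club through $[\omega_2]^\omega\setminus V$. The principle $\mathrm{WRP}(\omega_2)$ says that for every stationary $Z\subseteq[\omega_2]^\omega$ there is $\xi\in[\omega_1,\omega_2)$ such that $Z\cap[\xi]^\omega$ is stationary in $[\xi]^\omega$.

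**Previous results.**

* Cox [C1] proved that if some semiproper poset is nonreasonable at $[\omega_2]^\omega$, then SCC holds.
* Cox and Sakai [CS] sharpened this. The existence of such a poset, the semiproperness of $\mathbb Q_{\rm FK}$, and $\mathrm{SCC}^{\rm split}$ are all equivalent.
* By Shelah ([Sh, Ch. XII]; see also [CS]), $\mathrm{SCC}^{\rm cof}$ is equivalent to the semiproperness of Namba forcing.
* We have $\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}\Rightarrow\mathrm{SCC}\Rightarrow\mathrm{WRP}(\omega_2)$. See [CS]; the last implication is due to Todorcevic [To].
* Under $\neg$CH, $\mathrm{SCC}^{\rm cof}$ rules out $\omega_2$-Aronszajn trees (Torres-Pérez and Wu [TW]), and SCC rules out special ones [C1].

Usuba [U, Question 3.14(4)] asked whether SCC implies $\mathrm{SCC}^{\rm cof}$. The survey [C2] lists the reversibility of both intermediate implications as open. Cox and Sakai conjectured that semiproperness of $\mathbb Q_{\rm FK}$ does not imply semiproperness of Namba forcing.

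**New results.**

**Theorem A.** *Suppose CH fails. If some semiproper poset is nonreasonable at $[\omega_2]^\omega$, then $\mathrm{SCC}^{\rm cof}$ holds.*

**Theorem B.** *If ZFC with a measurable cardinal is consistent, then so is ZFC with each of the following:*

1. $\mathrm{GCH}+\mathrm{SCC}^{\rm split}+\neg\mathrm{SCC}^{\rm cof}$;
2. $\mathrm{GCH}+\mathrm{SCC}+\neg\mathrm{SCC}^{\rm split}$;
3. $2^\omega=\omega_2+\mathrm{SCC}+\neg\mathrm{SCC}^{\rm split}$.

Theorem B is the main result. In (1), $\mathbb Q_{\rm FK}$ is semiproper and Namba forcing is not, so the hypothesis $\neg$CH cannot be dropped from Theorem A. By (2) and (3), the converse of Cox's theorem can fail, with or without CH. Together, Theorems A and B determine all implications among the three principles, both under CH and under its negation.

**Theorem C.** *If $\mathrm{WRP}(\omega_2)$ holds and CH fails, then there is no $\omega_2$-Aronszajn tree.*

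This answers [TW, Question 4.1]. It also refutes a second conjecture of [CS], that $\mathrm{SCC}+\neg\mathrm{CH}$ is consistent with an $\omega_2$-Aronszajn tree. (The abstract of the early preprint arXiv:1307.3731 describes the hypothesis of [TW] as equivalent to $\mathrm{WRP}(\omega_2)$. The published paper leaves Theorem C as a question, and Theorem B(3) separates the two hypotheses.)

Theorem A is proved in §2, Theorem B in §§3–6, and Theorem C in §7.

## 2. Preliminaries and proof of Theorem A

Let $\theta\ge\omega_3$ be regular and let $M\prec H_\theta$ be countable. Put $\delta_M=M\cap\omega_1$ and $\gamma_M=\sup(M\cap\omega_3)$. For $\alpha<\omega_2$ let
$$M(\alpha)=\{f(\alpha): f\in M\text{ is a function with domain }\omega_2\}.$$
This is the least elementary submodel containing $M\cup\{\alpha\}$. It is elementary in every expansion of $H_\theta$ in which $M$ is elementary, and $\gamma_{M(\alpha)}=\gamma_M$. Using surjections from $\omega_1$ onto ordinals below $\omega_2$, one gets the standard fact that, for elementary submodels,
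$$M\sqsubseteq N\ \Longrightarrow\ M\cap\omega_2\text{ is an initial segment of }N\cap\omega_2.\tag{1}$$

Let $E(M)=\{\alpha<\omega_2:M\sqsubseteq M(\alpha)\}$. The three principles require, respectively, that:

* $E(M)\not\subseteq M$;
* there are $\alpha,\beta\in E(M)$ with $\alpha\notin M(\beta)$ and $\beta\notin M(\alpha)$;
* $E(M)$ is unbounded in $\omega_2$.

These properties depend only on $M\cap H_{\omega_3}$. If one of them holds for club many $M$, then it holds on a club in $[H_{\omega_3}]^\omega$. For regular $\theta>2^{\omega_2}$, every countable $M\prec H_\theta$ has such a club as an element, and so has the property. Thus, for any single such $\theta$, we may prove a principle by checking club many $M\prec H_\theta$, and refute it by finding one counterexample.

**Proof of Theorem A.** By [CS], $\mathrm{SCC}^{\rm split}$ holds. Given $M$, build as in [CS] models $M_s$, for $s\in2^{<\omega}$, with $M_\emptyset=M$, such that $M_{s^\frown0},M_{s^\frown1}\sqsupseteq M_s$ have incomparable traces on $\omega_2$. For $x\in2^\omega$ let $M_x=\bigcup_nM_{x\restriction n}$. By (1), the sets $M_x\cap\omega_2$ are pairwise distinct.

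By SCC choose $N_x\sqsupseteq M_x$ containing a new ordinal below $\omega_2$, and let $\alpha_x$ be the least such ordinal. Then $M\sqsubseteq M(\alpha_x)\sqsubseteq N_x$, so (1) gives
$$M(\alpha_x)\cap\alpha_x=N_x\cap\alpha_x=M_x\cap\omega_2 .$$
Hence $x\mapsto\alpha_x$ is an injection of $2^\omega$ into $E(M)$. As $2^\omega\geq\omega_2$, the set $E(M)$ is unbounded. ∎

## 3. The ground model for Theorem B

The plan is to add functions $f_\zeta:\omega_2\to\omega_1$, for $\zeta<\omega_3$, which make $E(M)$ bounded for certain $M$. A condition may impose such a bound only after it has provided enough end-extensions below the bound. All other models will be extended using the proposition below.

Let $R$ be the tree of sequences of countable length from $H_{\omega_3}$, regarded as a forcing. Write $\operatorname{lh}(u)$ for the length of $u$. Call $t\in R$ *$M$-generic* if every dense subset of $R$ in $M$ contains an initial segment of $t$ that lies in $M$.

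**Proposition 3.1.** *Relative to a measurable cardinal, there is a model $W$ of ZFC with an inner model $W_0$ of ZFC as follows. In $W$ we have $2^{\omega_1}=\omega_2$, $2^{\omega_2}=\omega_3$, and whichever we choose of GCH and $2^\omega=\omega_2$. Moreover, in $W$:*

**(a)** *$H_{\omega_3}\subseteq W_0$, and $W_0$ contains a bijection $e:\omega_3\to H_{\omega_3}$. It also contains a set $S\subseteq\omega_3\cap\operatorname{cof}(\omega)$, stationary in $W$, such that every limit ordinal below $\omega_3$ has a club subset disjoint from $S$.*

**(b)** *There is a set $z$ such that the following holds for all large regular $\theta$ and all countable $M\prec H_\theta$ with $z\in M$. Let $t\in R$ be $M$-generic and let $B\in[\omega_3]^{\le\omega_1}$. For $n<\omega$ let $\Phi_n\in M\cap W_0$ be a function on $R$ with $\operatorname{ran}\Phi_n\in H_{\omega_3}$. Then there is $\alpha\in E(M)\setminus M$ with $M(\alpha)\cap B\subseteq M$, and there are functions $y_n\in M(\alpha)$ with domain $\omega_1$, such that:*

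$(*)$ *for each $i<\omega_1$ there is $u\in R$ with $u\supseteq t$, $\operatorname{lh}(u)\ge i$, and $y_n(k)=\Phi_n(u\restriction k)$ for all $n<\omega$ and $k\le i$.*

The proof refines the generic embedding argument, due to Sakai, that is used in [C1].

**Proof.** Start in $V=L[U]$, with $\kappa$ measurable. GCH holds, and $\square_\mu$ holds for every infinite cardinal $\mu$ (see [SZ]). Let $j:V\to V^*$ be the normal ultrapower.

A $\square_\kappa$-sequence $\langle C_\gamma\rangle$ of $V^*$ is also one in $V$. For some $\nu\le\kappa$, the set
$$S=\{\gamma<\kappa^+:\operatorname{cf}\gamma=\omega,\ \operatorname{otp}C_\gamma=\nu\}\in V^*$$
is stationary in $V$. Each limit $\gamma<\kappa^+$ has a club disjoint from $S$. If $\operatorname{cf}\gamma=\omega$, use a sequence of successor ordinals. Otherwise use a tail of the limit points of $C_\gamma$.

Let $Q\subseteq V_\kappa$ be the countable support iteration of length $\kappa$ which forces with $(\mu^+)^{<\omega_1}$ at each inaccessible stage $\mu$. At the other stages use trivial forcing to get GCH, or Cohen forcing to get $2^\omega=\omega_2$. The iteration is proper and $\kappa$-c.c. and makes $\kappa=\omega_2$.

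Let $G$ be generic, $W=V[G]$ and $W_0=V^*[G]$. Counting names gives the cardinal arithmetic. By the chain condition, $S$ remains stationary and $W_0$ is closed under $\kappa$-sequences in $W$. Also $W_0\models2^\kappa=\kappa^+$. This gives (a).

For (b), identify $R$ with $(\kappa^+)^{<\omega_1}$ through $e$. In $V^*$ we have $j(Q)\simeq Q*\dot R*\dot Q'$, where $\dot Q'$ is forced to be proper. Fix a large regular $\lambda>\kappa$. Put $J=H_\lambda^V$, $J^*=j(J)$, and $z=(Q,G,e,J,J^*,j\restriction J)$.

Let $M,t,B,\Phi_n$ be given. We may assume $\omega_1\subseteq B$. Composing with injections in $M\cap H_{\omega_3}$, we may also assume $\Phi_n:R\to\kappa$.

The model $M_1=M\cap J^*[G]$ is elementary in $J^*[G]$, belongs to $W_0$, and is countable there. The condition $t$ is $(M_1,R)$-generic. Take $G_1\ni t$ generic for $R$ over $W$. By properness of $Q'$ in $W_0[G_1]$, we can take $G_2$ generic for $Q'$ over $W[G_1]$ and containing an $M_1[G_1]$-generic condition. Put $G'=G*G_1*G_2$ and lift $j$ to $j:W\to V^*[G']$. Then
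$$M_2=M_1[G_1][G_2]\prec J^*[G'],\qquad M_2\cap\mathrm{Ord}\subseteq M.$$
Note that $j(M)=j[M]$ and $j(B)=j[B]$. In particular $\kappa\notin j(M)$.

First, $M_2\subseteq j(M)(\kappa)$. Each member of $M_2$ is $\tau^{G'}$ for a $j(Q)$-name $\tau\in M\cap J^*$. By elementarity, $\tau=j(a)(\kappa)$ for a sequence $a\in M\cap J$ of $Q$-names. The function $f(\xi)=a(\xi)^G$ lies in $M$, and $j(f)(\kappa)=\tau^{G'}$.

Second, $j(M)(\kappa)\cap j(B)\subseteq j(M)$. Suppose $j(f)(\kappa)=j(\zeta)$ with $f\in M$ and $\zeta\in B$. We may assume $f:\kappa\to\kappa^+$, so $f$ has a name $\dot f\in M\cap J$. Then $j(f)=j(\dot f)^{G'}\in M_2$. Hence $j(\zeta)\in M_2\cap\mathrm{Ord}\subseteq M$, and so $\zeta\in M$.

Finally, let $u_k$ be the member of $G_1$ of length $k$, and set $y_n(k)=\Phi_n(u_k)$. Since $\Phi_n\in M_1$, we have $y_n\in M_2$. The sequence $\langle y_n\rangle_n$ belongs to $V^*[G']$, because $\langle\Phi_n\rangle_n\in W_0$. If $i\ge\operatorname{lh}(t)$, then $j(u_i)\supseteq j(t)$, and for $k\le i$,
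$$j(\Phi_n)(j(u_i)\restriction k)=j(\Phi_n(u_k))=y_n(k).$$
So in $V^*[G']$, the ordinal $\kappa$ and the $y_n$ witness the conclusion of (b) for the $j$-images of the data. By elementarity, (b) holds in $W$. ∎

## 4. The forcing

Work in $W$. From now until the end of §6, a *model* is a countable $X\prec(H_{\omega_3},\in,e)$. It is a *$\gamma$-model* if $\gamma_X=\gamma$. Note that $X=e[X\cap\omega_3]$.

**Lemma 4.1.** *Let $X,Y,Z$ be models.*

(a) *If $X\subseteq Y$, $\gamma_X=\gamma_Y$, and $X\cup(Y\cap\omega_2)\subseteq Z$, then $Y\subseteq Z$.*

(b) *If $X\not\subseteq Y$, then $(X\setminus Y)\cap\omega_3$ is cofinal in $\gamma_X$.*

**Proof.** (a) Given $\zeta\in Y\cap\omega_3$, take in $X$ a surjection $f$ from $\omega_2$ onto an ordinal above $\zeta$. Then $\zeta\in f[Y\cap\omega_2]\subseteq Z$.

(b) Fix $a\in X\setminus Y$. The injection $\xi\mapsto e^{-1}((a,\xi))$ has unbounded range in $\omega_3$. By elementarity, its values on $X\cap\omega_3$ lie in $X$ and are cofinal in $\gamma_X$. None of them lies in $Y$. ∎

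### Preconditions

A *precondition* is a tuple $p=(h_p,A_p,F_p,L_p)$ with the following properties.

* $h_p<\omega_2$, $A_p\in[\omega_3]^{\le\omega_1}$, and $F_p:A_p\times h_p\to\omega_1$. We call $h_p$ the *height* and the members of $A_p$ the *rows*.
* $L_p$ is a partial function on $A_p\cap S$. Its value at $\gamma$, the *label at $\gamma$*, is a pair $(X,b)$, where $X$ is a $\gamma$-model, $X\cap\omega_3\subseteq A_p$, and $b\le h_p$.
* $p$ *obeys* each of its labels $(X,b)$. This means that for every $\beta\in[b,h_p)$, the set $\{\zeta\in X\cap\omega_3:F_p(\zeta,\beta)\ge\delta_X\}$ is cofinal in $\gamma_X$.

Put $q\le p$ if $h_q\ge h_p$, $A_q\supseteq A_p$, $F_q\supseteq F_p$, and $L_q\restriction A_p=L_p$. Thus an unlabelled row never acquires a label.

The restriction $p\restriction\xi$ keeps the height, and keeps the rows and labels below $\xi$. Unions of preconditions are taken coordinatewise. Since $\omega_2^{\omega_1}=\omega_2$, for each $\xi<\omega_3$ there are only $\omega_2$ preconditions with $A_p\subseteq\xi$.

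### Conditions

We define two versions of the forcing, the *plain* version and the *splitting* version. The sets $P_\xi$, for $\xi<\omega_3$, are defined by recursion.

Suppose $\gamma$ is a limit ordinal and $P_\xi$ is defined for $\xi\le\gamma$. A precondition $p$ *accepts* a $\gamma$-model $Y$ if the following holds: whenever $D\in Y$ is a maximal antichain of some $P_\xi$ with $\xi\in\gamma\setminus S$, there is $d\in D\cap Y$ with $p\le d$. This depends only on $p\restriction\gamma$.

Let $p\in P_\gamma$. We say that $p$ *settles* the $\gamma$-model $Y$ if either no extension of $p$ in $P_\gamma$ accepts $Y$, or:

* (plain version) $p$ accepts a $\gamma$-model $Z\sqsupseteq Y$ with $Z\cap\omega_2\ne Y\cap\omega_2$;
* (splitting version) $p$ accepts two $\gamma$-models $Z_0,Z_1\sqsupseteq Y$ whose traces on $\omega_2$ are $\subseteq$-incomparable.

For a $\gamma$-model $X$, we say that $p$ *secures* $(X,b)$ if $p$ settles every $\gamma$-model $Y\sqsupseteq X$ with $Y\cap\omega_2\subseteq b$. Accepting, settling and securing all pass to extensions in $P_\gamma$.

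Now let $P_\xi$ be the set of preconditions $p$ such that $A_p\subseteq\xi$ and
$$\text{for each }\gamma\in\operatorname{dom}L_p,\quad p\restriction\gamma\in P_\gamma\ \text{ and }\ p\restriction\gamma\text{ secures }L_p(\gamma).$$
This refers only to $P_\gamma$ for $\gamma<\xi$, so the recursion is legitimate.

Put $P=\bigcup_{\xi<\omega_3}P_\xi$, and call its members *conditions*. Restrictions of conditions are conditions. The definition is absolute between $W$ and $W_0$, which share $H_{\omega_3}$, $e$ and $S$. Hence $P\in W_0$.

Induction on $\gamma\in\operatorname{dom}L_q$ gives the following observation.

**(O)** *A precondition $q$ is a condition if each of its labels is a label of some condition $p\ge q$.*

In particular, we may add arbitrary new unlabelled rows to a condition. Also, the union of a descending sequence of conditions of length less than $\omega_2$ is a condition, and is the greatest lower bound of the sequence.

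A *filler* for $p$ is a function $w:A_p\to\omega_1$ such that for each label $(X,b)$ of $p$, we have $w(\zeta)\ge\delta_X$ for cofinally many $\zeta\in X\cap\omega_3$.

**Lemma 4.2.** *Every condition $p$ has a filler.*

**Proof.** By induction on $\lambda<\omega_3$ we find $w_\lambda:\lambda\to\omega_1$ that works for all labels of $p$ at ordinals $\le\lambda$. The zero and successor steps are trivial.

At a limit $\lambda$, take a club $C\subseteq\lambda$ disjoint from $S$ with $0\in C$. For consecutive $\mu<\mu'$ in $C$, use $w_{\mu'}$ on $[\mu,\mu')$. This handles all labels below $\lambda$. If there is a label $(X,b)$ at $\lambda$, take the pointwise maximum with $\delta_X$. ∎

**Lemma 4.3 (amalgamation).** *Let $p\in P$ and $r\in P_\xi$ with $r\le p\restriction\xi$. If $\xi\in\operatorname{dom}L_p$, assume that $r$ obeys $L_p(\xi)$. Let $w$ be a filler for $p$. Form $q$ from the union of $p$ and $r$ by choosing any countable values*
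$$F_q(\zeta,\beta)\ge w(\zeta)\qquad\text{for }(\zeta,\beta)\in(A_p\setminus\xi)\times[h_p,h_r).$$
*Then $q\in P$, $q\le p$, and $q\restriction\xi=r$.*

**Proof.** Labels at ordinals $\le\xi$ are obeyed because $r$ obeys them. Labels above $\xi$ are obeyed for $\beta<h_p$ because of $p$, and for $\beta\ge h_p$ because of $w$. Now apply (O). ∎

Taking $\xi=0$ shows that heights can be increased arbitrarily. The lemma also shows that $P_\xi$ is a complete suborder of $P$ whenever $\xi\notin S$.

Let $D$ be a maximal antichain of $P$. By a closure argument there is $\xi<\omega_3$ of cofinality $\omega_2$ such that $D\cap P_\xi$ is maximal in $P_\xi$. By completeness, $D\subseteq P_\xi$. This has two consequences.

* $P$ is $\omega_3$-c.c. It has size $\omega_3$ and adds no $\omega_1$-sequences of ground model elements, so it preserves cardinals and the stated cardinal arithmetic.
* A condition $p$ accepts $Y$ if and only if, for every maximal antichain $D\in Y$ of $P$, it extends a member of $D\cap Y$.

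### Suitable models

Fix a large regular $\theta$. A countable $M\prec H_\theta$ is *suitable* if $z,e,S,P\in M$. Then $\bar M=M\cap H_{\omega_3}$ is a model. We say that $p$ accepts $M$ if it accepts $\bar M$. In that case
$$g(p,M)=\{r\in P\cap M:p\le r\}$$
is a filter on $P\cap M$ meeting every dense subset of $P$ that lies in $M$. Consequently,
$$p\text{ accepts }M\ \Longrightarrow\ F_p(\zeta,\beta)\text{ is defined and }<\delta_M\text{ for all }\zeta\in M\cap\omega_3,\ \beta\in M\cap\omega_2.\tag{2}$$

Call $p$ *exact for $M$* if it accepts $M$ and is the union of $g(p,M)$. Then $p\in P_{\gamma_M}$ and $h_p=\sup(M\cap\omega_2)$. Every condition in $M$ has an extension that is exact for $M$: take the union of a descending sequence of conditions in $M$ meeting all dense sets in $M$.

**Lemma 4.4.** *If $M$ is suitable and $Y\sqsupseteq\bar M$ is a $\gamma_M$-model, then $Y=\bar N$ for some suitable $N$.*

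**Proof.** Let $N=\bigcup\{M(\alpha):\alpha\in Y\cap\omega_2\}$. The union is directed, by ordinal pairing, so $N$ is suitable. Since $M(\alpha)\cap H_{\omega_3}=\bar M(\alpha)$, we have $\bar N\subseteq Y$. Lemma 4.1(a) gives $Y\subseteq\bar N$. ∎

## 5. Extending accepted models

A condition $m$ is *piecewise in $N$* if $m\restriction\xi\in N$ for every $\xi\in N\cap\omega_3$. It suffices to check this for cofinally many such $\xi$. Below, "for all large $\zeta$" means for all $\zeta$ above some bound less than $\gamma$.

**Lemma 5.1.** *Let $N$ be suitable, let $\gamma=\gamma_N$, and let $m\in P_\gamma$ be piecewise in $N$. Let $c\in N$ be a nondecreasing function from $\omega_1$ to $\omega_1$. There is $r\le m$, exact for $N$, such that for each $\beta\in[h_m,h_r)$ and all large $\zeta\in A_m$:*

* $F_r(\zeta,\beta)\ge c(0)$;
* $F_r(\zeta,\beta)\ge c(\delta_N)$, *unless both $\zeta$ and $\beta$ belong to $N$.*

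**Proof.** List the maximal antichains of $P$ that lie in $N$ as $D_n$, $n<\omega$. Choose $0=\xi_0<\xi_1<\cdots$ in $N\setminus S$, cofinal in $\gamma$, with $D_n\subseteq P_{\xi_{n+1}}$. We build a descending sequence $r_n\in N\cap P_{\xi_n}$ with $r_n\le m\restriction\xi_n$, starting from $r_0=m\restriction0$.

Given $r_n$, the rectangle
$$(A_m\cap[\xi_n,\xi_{n+1}))\times[h_m,h_{r_n})$$
belongs to $N$. Take an injection $\iota\in N$ of this rectangle into $\omega_1$. Inside $N$, amalgamate $r_n$ with $m\restriction\xi_{n+1}$, making the entry at each $(\zeta,\beta)$ of the rectangle at least $c(\iota(\zeta,\beta))$. Extend the result to $r_{n+1}\in N\cap P_{\xi_{n+1}}$ below a member of $D_n\cap N$.

Let $r=\bigcup_nr_n$. Each $\beta<h_r$ is below $h_{r_n}$ for all large $n$. Also, $\iota(\zeta,\beta)<\delta_N$ implies $\zeta,\beta\in N$. The conclusions follow. ∎

The next two proofs absorb pieces of $P$ into the collapse $R$, in the spirit of Magidor's method of piecewise master conditions.

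**Lemma 5.2.** *Let $M$ be suitable, let $\gamma=\gamma_M$, and let $p\in P$ accept $M$. Assume that $p$ has no label $(X,b)$ at $\gamma$ with $X\sqsubseteq\bar M$. Then for every $\rho<\omega_2$ there are a suitable $N\sqsupseteq M$ and a condition $q\le p$ accepting $N$ such that*
$$\gamma_N=\gamma,\qquad N\cap\rho\subseteq M,\qquad N\cap\omega_2\not\subseteq M.$$

**Proof.** Put $g=g(p,M)$ and $\delta=\delta_M$. If $L_p(\gamma)=(X,b)$, let $\varepsilon=\delta_X$. If there is no label at $\gamma$, let $\varepsilon=0$.

Define $\pi:R\to P$ by recursion. Let $\pi(\emptyset)$ be the trivial condition, and take unions at limits. Let $\pi(u^\frown\langle x\rangle)=x$ if $x$ is a condition extending $\pi(u)$, and let $\pi(u^\frown\langle x\rangle)=\pi(u)$ otherwise. Then $\pi\in M\cap W_0$.

If $O\subseteq R$ is dense, then $\{\pi(v):u\subseteq v\in O\}$ is dense below $\pi(u)$. So if $u,O\in M$ and $\pi(u)\in g$, there is $v\in O\cap M$ extending $u$ with $\pi(v)\in g$. Iterating this gives an $M$-generic $t_0$, necessarily of length $\delta$, with $p\le\pi(t_0)$. Put $t=t_0{}^\frown\langle p,\varepsilon\rangle$. Then $\pi(t)\le p$.

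Choose an increasing sequence of ordinals $\xi_n\in M$ cofinal in $\gamma$. Apply Proposition 3.1(b) to $t$, to $B=\rho\cup A_p$, and to the countably many functions
$$\Phi_n(u)=\pi(u)\restriction\xi_n,\qquad\Psi(u)=\sup(\operatorname{ran}(u)\cap\omega_1).$$
We get $N=M(\alpha)\sqsupseteq M$ with the three displayed properties in the statement, and with $N\cap A_p\subseteq M$. We also get corresponding functions $y_n,y\in N$. By $(*)$, the function $c(i)=y(i+2)$ is nondecreasing and $c(\delta)\ge\varepsilon$.

Again by $(*)$, each $y_n$ is a descending sequence in $P_{\xi_n}$. Its union $m_n$ belongs to $N$, and $m_{n+1}\restriction\xi_n=m_n$. So $m=\bigcup_nm_n\in P_\gamma$ is piecewise in $N$.

For each $i\ge\operatorname{lh}(t)$, property $(*)$ shows that $\bigcup_ny_n(i)=p'\restriction\gamma$ for some $p'\le p$. The condition $m$ is the union of these restrictions. Therefore $m\le p\restriction\gamma$, and $m$ obeys the label of $p$ at $\gamma$ if there is one.

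Now apply Lemma 5.1 to get $r\le m$ exact for $N$. If there is a label $L_p(\gamma)=(X,b)$, we make $r$ obey it as follows.

* If $\delta_X<\delta$, use the constant function with value $\delta_X$, which belongs to $N$.
* If $\delta_X\ge\delta$, then $X\not\subseteq\bar M$ by hypothesis. By Lemma 4.1(b), the set $(X\setminus N)\cap\omega_3=(X\setminus M)\cap\omega_3$ is cofinal in $\gamma$. Use the function $c$ above, for which $c(\delta_N)\ge\delta_X$.

Finally, amalgamate $r$ with $p$ by Lemma 4.3. ∎

The next lemma extends $M$ while excluding all other ordinals in an interval from its possible end-extensions.

**Lemma 5.3.** *Let $M$ be suitable, $\gamma=\gamma_M$, $\delta=\delta_M$, and let $p$ be exact for $M$. There are a suitable $N\sqsupseteq M$, with $\gamma_N=\gamma$ and $N\cap\omega_2\not\subseteq M$, and a condition $q\le p$ exact for $N$, such that*
$$\text{for each }\beta\in[h_p,h_q)\setminus N,\quad F_q(\zeta,\beta)\ge\delta\text{ for all large }\zeta\in A_p.$$

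**Proof.** Enumerate $g=g(p,M)$ as $\{a_n:n<\omega\}$. Enumerate the dense subsets of $R$ that lie in $M$ as $\{O_n:n<\omega\}$. Choose $0=\xi_0<\xi_1<\cdots$ in $M\setminus S$, cofinal in $\gamma$.

We construct a strictly increasing sequence $t_n\in R\cap M$ and maps
$$\pi_n:\{u\in R:u\supseteq t_n\}\to P_{\xi_n},\qquad\pi_n\in M\cap W_0,$$
with the following properties.

1. $\pi_n$ sends longer sequences to stronger conditions, and takes unions at limit lengths above $\operatorname{lh}(t_n)$.
2. If $x=(r,l)$, where $r\in P$, $n\le l<\omega$ and $r\restriction\xi_n\le\pi_n(u)$, then $\pi_n(u^\frown\langle x\rangle)=r\restriction\xi_n$.
3. $\pi_{n+1}(u)\restriction\xi_n=\pi_n(u)$ for $u\supseteq t_{n+1}$.
4. Suppose $u\supseteq t_{n+1}$ and $x$ is not a pair $(r,l)$ with $n<l<\omega$. Then every entry added in a row $\ge\xi_n$, in passing from $\pi_{n+1}(u)$ to $\pi_{n+1}(u^\frown\langle x\rangle)$, is at least $\operatorname{lh}(u)$.
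5. $\pi_n(t_n)\in g$, and $\pi_n(t_n)\le a_l\restriction\xi_n$ for $l<n$.

*The construction.* Let $t_0=\emptyset$ and let $\pi_0(\emptyset)$ be trivial. At successors, follow rule 2 when it applies and otherwise keep the previous value. Take unions at limits.

Suppose $t_n$ and $\pi_n$ are given. By rule 2, the set $\{\pi_n(v):t_n\subseteq v\in O_n\}$ is dense below $\pi_n(t_n)$ in the complete suborder $P_{\xi_n}$. So there is $v\in O_n\cap M$ extending $t_n$ with $\pi_n(v)\in g$. Choose $s\in g\cap P_{\xi_{n+1}}$ below $\pi_n(v)$ and below $a_l\restriction\xi_{n+1}$ for all $l\le n$. Put
$$t_{n+1}=v^\frown\langle(s,n)\rangle,\qquad\pi_{n+1}(t_{n+1})=s.$$
By rule 2, $\pi_n(t_{n+1})=s\restriction\xi_n$.

Continue the definition of $\pi_{n+1}$ by recursion, taking unions at limits. At $u^\frown\langle x\rangle$, follow rule 2 for $n+1$ if it applies. In that case rule 2 also applies for $n$, so property 3 is maintained. Otherwise, amalgamate $\pi_n(u^\frown\langle x\rangle)$ with $\pi_{n+1}(u)$. Give each missing entry in row $\zeta$ the value $\max\{\operatorname{lh}(u),w(\zeta)\}$, where $w$ is the $e$-least filler for $\pi_{n+1}(u)$.

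Properties 1–5 hold. The definition uses only $P,e,\pi_n$ and parameters in $\bar M$, so $\pi_{n+1}\in M\cap W_0$.

*Applying Proposition 3.1.* The sequence $t=\bigcup_nt_n$ is $M$-generic and has length $\delta$. By properties 1, 3, 5 and the exactness of $p$,
$$\pi_n(t)=\bigcup_{l\ge n}\pi_l(t_l)\restriction\xi_n=p\restriction\xi_n.$$
Extend each $\pi_n$ to all of $R$ by giving it the trivial value elsewhere. Apply Proposition 3.1(b) to $t$ and these maps, obtaining $N=M(\alpha)$ and $y_n\in N$.

By $(*)$, the conditions $m^i=\bigcup_ny_n(i)$, for $\delta\le i<\omega_1$, form a continuous descending sequence in $P_\gamma$ with $m^\delta=p$. Let $m$ be their union. It is piecewise in $N$, since
$$m\restriction\xi_n=\bigcup\{y_n(i):\operatorname{lh}(t_n)\le i<\omega_1\}\in N.$$

Let $\beta\in[h_p,h_m)$. By continuity there is $i\ge\delta$ with $h_{m^i}\le\beta<h_{m^{i+1}}$. Take $u$ as in $(*)$ for $i+1$. For all large $n$, property 4 applies to $u\restriction i$ and $x=u(i)$. Hence $F_m(\zeta,\beta)\ge i\ge\delta$ for all large $\zeta\in A_p$.

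Finally, apply Lemma 5.1 with $c$ the identity. It gives $q\le m$, exact for $N$, with the required property also for $\beta\in[h_m,h_q)\setminus N$. ∎

## 6. Proof of Theorem B

**Proposition 6.1.** *The plain version of $P$ forces SCC. The splitting version forces $\mathrm{SCC}^{\rm split}$.*

**Proof.** Let $K$ be $P$-generic over $W$. In $W[K]$, take a large regular $\chi$ and a countable $M^*\prec H_\chi$ containing $K,H_\theta^W,z,e,S,P$. By §2 it suffices to verify the relevant property of $E(M^*)$.

The set $M=M^*\cap H_\theta^W$ belongs to $W$ and is suitable. Put $\gamma=\gamma_M$. For every maximal antichain $D\in M$, the member of $D\cap K$ lies in $M$. By closure and genericity, some $p\in K$ accepts $M$ and has $\gamma\in A_p$.

*Claim. If a member of $K$ accepts a model $Z\sqsupseteq\bar M$, and $\alpha\in Z\cap\omega_2$, then $M^*(\alpha)\cap\omega_2\subseteq Z$. In particular $\alpha\in E(M^*)$.*

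Let $f:\omega_2\to\omega_2$ belong to $M^*$. By the chain condition, there is a sequence $\langle(D_\beta,v_\beta):\beta<\omega_2\rangle\in H_{\omega_3}^W$ such that $D_\beta$ is a maximal antichain, $v_\beta:D_\beta\to\omega_2$, and $f(\beta)=v_\beta(d)$ for the unique $d\in D_\beta\cap K$. By elementarity, there is such a sequence in $\bar M$. Then $D_\alpha,v_\alpha\in Z$. By acceptance, the member of $D_\alpha\cap K$ is in $Z$. So $f(\alpha)\in Z$, proving the claim.

It therefore suffices to find models $\sqsupseteq\bar M$ accepted by members of $K$. In the plain version we need one that adds an ordinal below $\omega_2$. In the splitting version we need two with incomparable traces on $\omega_2$.

*Case 1: $L_p(\gamma)=(X,b)$ and $X\sqsubseteq\bar M$.* Since $p$ obeys this label, (2) gives $M\cap\omega_2\subseteq b$. Since $p\restriction\gamma$ secures the label, it settles $\bar M$. It also accepts $\bar M$, so it accepts the required models.

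*Case 2: otherwise.* As $\gamma\in A_p$, Lemma 5.2 applies to $M$ and every extension of $p$. By density, a member of $K$ accepts some $N_0\sqsupseteq M$ with $N_0\cap\omega_2\not\subseteq M$. Apply density again with $\rho>\sup(N_0\cap\omega_2)$. We get $N_1\sqsupseteq M$, accepted by a member of $K$, with $N_1\cap\rho\subseteq M$ and $N_1\cap\omega_2\not\subseteq M$. The traces of $N_0$ and $N_1$ on $\omega_2$ are incomparable. ∎

**Proposition 6.2.** *If $W\models\mathrm{CH}$, the splitting version forces $\neg\mathrm{SCC}^{\rm cof}$. With or without CH, the plain version forces $\neg\mathrm{SCC}^{\rm split}$.*

**Proof.** Fix $p\in P$. As $S$ is a stationary set of ordinals of cofinality $\omega$, there is a suitable $M\ni p$ with $\gamma=\gamma_M\in S$. Put $X=\bar M$ and $\delta=\delta_M$. Let $q_0\le p$ be exact for $M$.

In each version we will find $q\le q_0$ in $P_\gamma$ that secures $(X,h_q)$. Given such a $q$, add the row $\gamma$, filled with zeros, and give it the label $(X,h_q)$. The result is a condition $q^+\le p$.

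Suppose $K\ni q^+$ is generic. Then $M[K]\prec H_\theta^{W[K]}$ and $M[K]\cap\omega_1=\delta$. Let $f_\zeta:\omega_2\to\omega_1$ be row $\zeta$ of $\bigcup_{r\in K}F_r$. For $\zeta\in X\cap\omega_3$ we have $f_\zeta\in M[K]$. Therefore
$$E(M[K])\subseteq\{\beta<\omega_2:f_\zeta(\beta)<\delta\text{ for all }\zeta\in X\cap\omega_3\}\subseteq h_q.\tag{3}$$
The second inclusion holds because every extension of $q^+$ obeys the new label.

*The splitting version, under CH.* Let $Y\sqsupseteq X$ be a $\gamma$-model. We first show that every $r\in P_\gamma$ has an extension in $P_\gamma$ that settles $Y$.

If no extension in $P_\gamma$ accepts $Y$, there is nothing to do. Otherwise pass to one that does, and write $Y=\bar N$ by Lemma 4.4. Apply Lemma 5.2 to $N$ twice, restricting the condition to $\gamma$ after each application. The second time, take $\rho$ above the trace on $\omega_2$ of the first extension. The resulting condition settles $Y$.

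By Lemma 4.1(a), such a $Y$ is determined by $Y\cap\omega_2$. By CH, for each $h<\omega_2$ at most $\omega_1$ of these models satisfy $Y\cap\omega_2\subseteq h$. Using closure, build a descending sequence $\langle q_i:i<\omega_1\rangle$ in $P_\gamma$ such that $q_{i+1}$ settles all those with $Y\cap\omega_2\subseteq h_{q_i}$.

Let $q$ be the union. Every countable subset of $h_q$ is contained in some $h_{q_i}$, so $q$ secures $(X,h_q)$. By (3), $q^+$ forces that $E(M[K])$ is bounded, and hence that $\mathrm{SCC}^{\rm cof}$ fails.

*The plain version.* Start with $M_0=M$ and $q_0$. Apply Lemma 5.3 at successor stages, and take unions at countable limit stages. Exactness is preserved by these unions. We get a $\sqsubseteq$-chain $\langle M_i:i<\omega_1\rangle$ of suitable models, with $\gamma_{M_i}=\gamma$ and strictly increasing traces on $\omega_2$. We also get a continuous descending sequence of conditions $q_i$, with $q_i$ exact for $M_i$.

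Put $q=\bigcup_iq_i$ and $I=\bigcup_i(M_i\cap\omega_2)$. We claim that
$$\text{for every }\beta\in h_q\setminus I\text{ there is }\zeta\in X\cap\omega_3\text{ with }F_q(\zeta,\beta)\ge\delta.\tag{4}$$
If $h_{q_i}\le\beta<h_{q_{i+1}}$, this follows from Lemma 5.3, since $X\cap\omega_3\subseteq A_{q_i}$ is cofinal in $\gamma$. If $\beta<h_{q_0}$, choose $\rho\in M\cap\omega_2$ above $\beta$. By density and elementarity, some member of $g(q_0,M)$ of height at least $\rho$ has a row $\zeta\in M$ that is injective on $\rho$. Since $\beta\notin M$, we get $F_q(\zeta,\beta)\ge\delta$. This proves (4).

To see that $q$ secures $(X,h_q)$, let $Y\sqsupseteq X$ be a $\gamma$-model with $Y\cap\omega_2\subseteq h_q$, and suppose some extension of $q$ accepts $Y$. By Lemma 4.4, (2) and (4), we have $Y\cap\omega_2\subseteq I$. So $Y\cap\omega_2\subseteq M_i$ for some $i$, and Lemma 4.1(a) gives $Y\sqsubseteq\bar M_i$. Then $\bar M_{i+1}$ witnesses that $q$ settles $Y$.

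If $q^+\in K$, then (3) and (4) give $E(M[K])\subseteq I$. Let $\alpha<\beta$ belong to $I$, say both to $M_i$. Since $M(\beta)\sqsubseteq M_i$, (1) gives $\alpha\in M(\beta)\subseteq M[K](\beta)$. Thus $M[K]$ is a counterexample to $\mathrm{SCC}^{\rm split}$.

Since $p$ was arbitrary, both assertions follow. ∎

Theorem B now follows from Propositions 6.1 and 6.2. For (1), use the splitting version over the GCH model of Proposition 3.1. For (2), use the plain version over the same model. For (3), use the plain version over the model with $2^\omega=\omega_2$. ∎

## 7. Proof of Theorem C

We use a Namba-type game as in Veličković [V]. The use of thin subtrees and of a perfect family of incomparable nodes follows Sakai–Veličković [SV] and Torres-Pérez–Wu [TW]. The new point is that two applications of Lemma 7.1 replace $\mathrm{SCC}^{\rm cof}$. We also use Kurepa's theorem that a tree of height $\omega_2$ with countable levels has a cofinal branch [K, Proposition 7.9].

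Assume $\mathrm{WRP}(\omega_2)$ and let $T$ be an $\omega_2$-Aronszajn tree. We prove CH.

Fix surjections $\tau_\beta:\omega_1\to T_\beta$ onto the levels, and put $T_\beta^\delta=\tau_\beta[\delta]$. For a node $t$ of height at least $\beta$, let $t\restriction\beta$ be the node of level $\beta$ below or equal to $t$. We use the same notation for sets of nodes. Write $A\perp A'$ if every node of $A$ is incomparable with every node of $A'$.

A *Namba tree* is a nonempty $U\subseteq\omega_2^{<\omega}$, closed under initial segments, such that $\operatorname{succ}(s)=\{\beta:s^\frown\langle\beta\rangle\in U\}$ is unbounded in $\omega_2$ for every $s\in U$.

**Lemma 7.1.** *Let $A_\xi\subseteq T_\xi$ be countable for each $\xi<\omega_2$. There are an infinite $\delta<\omega_1$ and a Namba tree $U$ with the following property. For every branch $\langle\beta_n:n<\omega\rangle$ of $U$, some $\xi<\omega_2$ above all the $\beta_n$ satisfies $A_\xi\restriction\beta_n\subseteq T^\delta_{\beta_n}$ for all $n$.*

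**Proof.** For $\omega_1\le\xi<\omega_2$, the set
$$C_\xi=\{x\in[\xi]^\omega:A_\xi\restriction\beta\subseteq\tau_\beta[x\cap\omega_1]\text{ for all }\beta\in x\}$$
is club in $[\xi]^\omega$. By $\mathrm{WRP}(\omega_2)$, the complement of $\bigcup_\xi C_\xi$ is nonstationary. Fix $F:[\omega_2]^{<\omega}\to\omega_2$ such that every countably infinite $F$-closed set belongs to some $C_\xi$.

For infinite $\delta<\omega_1$ consider the following game. At round $n$, player I plays $\eta_n<\omega_2$ and player II plays $\beta_n\in(\eta_n,\omega_2)$. Player II wins if
$$\operatorname{cl}_F(\delta\cup\{\beta_n:n<\omega\})\cap\omega_1=\delta.\tag{5}$$
The game is closed for II, so it is determined.

Suppose I has a winning strategy $\sigma_\delta$ for each $\delta$. Recursively choose $\beta_n$ above $\sigma_\delta(\beta_0,\dots,\beta_{n-1})$ for all $\delta$ at once. Then (5) holds for club many $\delta$, a contradiction. So II wins for some $\delta$.

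Let $U$ consist of the finite sequences of II's moves after which II still has a winning strategy. This is a Namba tree, and all its branches satisfy (5). For each branch, the closure in (5) belongs to some $C_\xi$, and this $\xi$ is as required. ∎

**Lemma 7.2.** *Let $I\subseteq\omega_2$ be unbounded, and let $A_\xi\subseteq T_\xi$ be countable and nonempty for $\xi\in I$. Then $A_\xi\perp A_\eta$ for some $\xi,\eta\in I$.*

**Proof.** Replacing the family by $\langle A_{\min(I\setminus\xi)}\restriction\xi:\xi<\omega_2\rangle$, we may assume $I=\omega_2$. Take $\delta$ and $U$ from Lemma 7.1. For $s\in U$ let
$$B_s=\{t\in T:t\restriction\beta\in T_\beta^\delta\text{ for all }\beta\in\operatorname{succ}(s)\text{ with }\beta\le\operatorname{ht}(t)\}.$$
This subtree is downward closed, and its levels indexed by $\operatorname{succ}(s)$ are countable. If it had height $\omega_2$, Kurepa's theorem applied to those levels would give a cofinal branch of $T$. So there is $h(s)<\omega_2$ with $B_s\cap T_{h(s)}=\emptyset$.

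Choose $\eta<\omega_2$ such that $h(s)<\eta$ for all $s\in U\cap\eta^{<\omega}$. Enumerate $A_\eta$ as $\{t_n:n<\omega\}$. Suppose $s=\langle\beta_0,\dots,\beta_{n-1}\rangle\in U\cap\eta^{<\omega}$ has been chosen. Since $t_n\restriction h(s)\notin B_s$, there is $\beta_n\in\operatorname{succ}(s)\cap\eta$ with $t_n\restriction\beta_n\notin T^\delta_{\beta_n}$.

This defines a branch of $U$. Let $\xi$ be given by Lemma 7.1 for this branch. For all $t\in A_\xi$ and $n<\omega$ we have $t\restriction\beta_n\ne t_n\restriction\beta_n$. Hence $A_\xi\perp A_\eta$. ∎

To finish, choose nodes $a_\xi\in T_\xi$ and apply Lemma 7.1 to the singletons $\{a_\xi\}$, obtaining $\delta$ and $U$.

We define $s_\sigma\in U$ for $\sigma\in2^{<\omega}$, starting with $s_\emptyset=\emptyset$. Given $s_\sigma$, apply Lemma 7.2 to $\langle T_\beta^\delta:\beta\in\operatorname{succ}(s_\sigma)\rangle$. It gives $\beta_{\sigma^\frown0},\beta_{\sigma^\frown1}\in\operatorname{succ}(s_\sigma)$ with
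$$T^\delta_{\beta_{\sigma^\frown0}}\perp T^\delta_{\beta_{\sigma^\frown1}}.$$
Put $s_{\sigma^\frown i}=s_\sigma{}^\frown\langle\beta_{\sigma^\frown i}\rangle$. Let $\rho<\omega_2$ bound all the $\beta_\sigma$.

Each $x\in2^\omega$ determines a branch of $U$. Take $\xi$ for that branch as in Lemma 7.1, and put
$$t_x=a_\xi\restriction\sup_{n\ge1}\beta_{x\restriction n}.$$
Then $t_x$ has height at most $\rho$, and $t_x\restriction\beta_{x\restriction n}\in T^\delta_{\beta_{x\restriction n}}$ for all $n\ge1$. If $x\ne y$, the nodes $t_x$ and $t_y$ extend incomparable nodes, so they are distinct. But $T$ has at most $\omega_1$ nodes of height at most $\rho$. Hence $2^\omega=\omega_1$. ∎
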